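# The theorems of Koebe, Littlewood and Bloch for slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every injective slice regular function $f(q)=q+\sum_{n\ge2}q^na_n$ on the quaternionic unit ball satisfies $|a_n|\le Cn$ and $|f(q)|\le C|q|(1-|q|)^{-2}$, and covers a fixed ball about $0$. The constant $C$ is absolute and the exponents are optimal. The main tool is a Schwarz lemma for holomorphic families of disjoint 2-spheres in $\mathbb R^4$. The growth and coefficient bounds fail for functions that are merely injective on every slice, and the area theorem fails even for injective functions. We also prove Bloch's theorem for all slice regular functions.

## 1. Introduction

Let $\mathbb B$ be the unit ball of the quaternions $\mathbb H=\mathbb R^4$, and let $\mathbb S=\{I:I^2=-1\}$. The slice regular functions on $\mathbb B$ are the convergent series $f(q)=\sum q^na_n$ with $a_n\in\mathbb H$. The representation formula of Colombo, Gentili, Sabadini and Struppa [4] says that $f$ is affine on each sphere $x+y\mathbb S$. This formula has carried much of complex analysis over to $\mathbb H$. The basic theorems on univalent functions, however, have been obtained only under extra hypotheses.

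**Previous results.**

* Suppose all $a_n$ lie in one plane $\mathbb C_I=\mathbb R+\mathbb RI$. Then de Branges' bound $|a_n|\le n$ and the Koebe theorems carry over from the complex case. See Gal, González-Cervantes and Sabadini [6] and Ren and Wang [11]. Both papers ask how far the results extend beyond this commutative class.
* Xu and Ren [12] proved sharp coefficient, growth and covering theorems for slice starlike functions. They also proved the coefficient bound for slice close-to-convex functions and a covering theorem for convex images. See also Gori and Vlacci [9].
* Bloch–Landau type theorems for general $f$ are known with $f$ replaced by a "regular translation" or "regular rotation", which changes the image [3, 5, 13]. Bisi and Stoppato [3, §1 and Problem 1] state the full Bloch theorem as an open problem.

Let $\mathcal S$ be the class of **all** injective slice regular $f:\mathbb B\to\mathbb H$ with $f(0)=0$ and $f'(0)=1$. To my knowledge, not even a uniform bound for $|a_2|$ on $\mathcal S$ was known. For injective holomorphic maps of the ball of $\mathbb C^2$ there is no such bound, as the maps $(z_1+cz_2^2,z_2)$ show.

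**Theorem A.** *There are absolute constants $c,C>0$ such that every $f=\sum q^na_n\in\mathcal S$ has the following properties.*

1. *$|a_n|\le Cn$ for all $n$.*
2. *$c|q|\le|f(q)|\le C|q|(1-|q|)^{-2}$ and $|f'(q)|\le C(1-|q|)^{-3}$ on $\mathbb B$.*
3. *$f(\mathbb B)$ contains the ball of radius $c$ about $0$.*
4. *For $0<s<1/2$, the integrals $\int_0^{2\pi}|f(re^{I\theta})|^s\,d\theta$ are bounded by a constant depending only on $s$.*

*Moreover, $\mathcal S$ is compact under locally uniform convergence.*

The Koebe function $q(1-q)^{-2}$ shows that the exponents are optimal. Thus the Bieberbach conjecture holds on $\mathcal S$ up to an absolute constant, as in Littlewood's theorem. I do not prove that one can take $C=1$ in part 1.

The next theorem shows why the classical proofs do not transfer.

**Theorem B.**

1. *There is a normalized slice regular $f$, injective on $\mathbb B\cap\mathbb C_I$ for every $I\in\mathbb S$, with $|f(x)|\asymp(1-x)^{-\beta}$ as $x\to1^-$ for some $\beta>2$. In particular, $|a_n|/n$ is unbounded.*
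2. *There is an injective function $g(q)=q^{-1}+\sum_{n\ge0}q^nb_n$ on $\mathbb B\setminus\{0\}$ with $\sum n|b_n|^2>1$.*

**Theorem C.** *There is an absolute $c>0$ such that every slice regular $f$ on $\mathbb B$ with $|f'(0)|=1$ maps some subdomain of $\mathbb B$ diffeomorphically onto a Euclidean ball of radius $c$.*

**Method.** By the representation formula, an injective $f$ gives a holomorphic family of disjoint round 2-spheres. Each sphere bounds a hemisphere in hyperbolic space $H^5$. We choose a canonical point on that hemisphere and prove that it depends 1-Lipschitz on the parameter (§3). This controls growth along the real axis. A four-dimensional length–area argument controls growth in the other directions (§4).

We use the classical light-cone model of Möbius geometry and Ahlfors' lemma [1]. We also adapt the length–area method and Prawitz's inequality; see [10] for the classical theory. Throughout, $c$ and $C$ denote positive absolute constants.

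## 2. Families of spheres

Write $\mathbb D$ for the unit disc and $\mathbb D^+$ for its upper half. On $\mathbb C^4=\mathbb H\otimes\mathbb C$, the dot denotes the complex *bilinear* extension of the Euclidean product. We put $Q(Y)=Y\cdot Y$ and write $|Y|$ for the Hermitian norm. The letter $i$ always denotes the complex unit.

The *stem function* [8] of $f$ is $F(z)=\sum z^na_n=a(z)+ib(z)$, where $a,b:\mathbb D\to\mathbb R^4$. The representation formula reads
$$f(x+yI)=a(z)+Ib(z),\qquad z=x+iy.$$
Hence $f(x+y\mathbb S)$ is the sphere
$$S_z=\{P\in\mathbb R^4:\ |P-a|=|b|,\ (P-a)\cdot b=0\}=\{P\in\mathbb R^4:\ Q(F(z)-P)=0\}.$$
Its points satisfy $|P|\le\sqrt2\,|F(z)|$.

A holomorphic map $F=a+ib:U\to\mathbb C^4$ on a plane domain is a **disjoint family** if $b$ never vanishes and the spheres $S_z$ are pairwise disjoint. If $f$ is injective, its stem function is a disjoint family on $\mathbb D^+$.

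Where $b\ne0$, put $\hat b=b/|b|$ and define the affine function
$$J(\xi)=F'\cdot(\hat b+i\xi),\qquad \xi\in b^\perp\cong\mathbb R^3 .$$
At $P=a+|b|\xi$ we have $F-P=i|b|(\hat b+i\xi)$. So, with $P$ held fixed,
$$\partial_zQ(F-P)=2i|b|J(\xi).\tag{1}$$
Direct computation gives
$$|J(0)|=\big|\nabla|b|\big|,\qquad \frac1{4\pi}\int_{|\xi|=1}|J|^2d\xi\ge\frac13|F'|^2.\tag{2}$$

We call the pair $(F(z),F'(z))$ *nondegenerate* if $b\ne0$ and $J(\xi)\neq0$ whenever $|\xi|=1$. The first assertion below is a form of the known fact that injective slice regular functions have invertible differential [2, 7].

**Lemma 1.** *A disjoint family is nondegenerate everywhere. For every Borel function $W\ge0$ on $\mathbb R^4$,*
$$\int_U\int_{|\xi|=1}W(a+|b|\xi)\,|b|^2|J(\xi)|^2\,d\xi\,dA\le\int_{\mathbb R^4}W.\tag{3}$$
*In particular,*
$$\int_{\{|F|\le R\}}|b|^2|F'|^2\,dA\le CR^4.\tag{4}$$

*Proof.* Suppose $J$ vanishes at a point $P_0\in S_{z_0}$. By (1), $Q(F-P_0)$ has a multiple zero at $z_0$. By disjointness, each function $Q(F-P)$ vanishes at no more than one point. So Rouché's theorem shows that $z$ is a multiple zero of $Q(F-P)$ for all $z$ near $z_0$ and all $P\in S_z$ near $P_0$. The affine function $J$ then vanishes on an open part of the sphere, hence identically. Thus $F'=0$ near $z_0$, contradicting disjointness.

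Differentiating $Q(F(z)-P)=0$ gives $(\hat b+i\xi)\cdot dP=J(\xi)\,dz$. The vectors $\hat b,\xi$ form an orthonormal basis of the normal plane of $S_z$ at $P$. So the volume element swept out by the spheres is $|b|^2|J|^2d\xi\,dA$, and disjointness gives (3). Taking $W$ to be the indicator function of a ball and using (2) gives (4). ∎

**Lemma 2.** *A slice regular $f$ on $\mathbb B$ is injective if and only if, for every $P\in\mathbb R^4$, the function $Q(F-P)$ has at most two zeros in $\mathbb D$, counted with multiplicity. In that case $F'(x)\ne0$ for real $x$. The same criterion holds on the punctured ball and disc.*

*Proof.* Let $f$ be injective. The zeros of $Q(F-P)$ form at most one set $\{z,\bar z\}$, and nonreal zeros are simple by Lemma 1. Suppose a real zero $x$ had order greater than two. Replacing $P$ by $f(x+yI)$ with small $y>0$ would then contradict Rouché's theorem. In particular $F'(x)\ne0$.

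Conversely, real zeros have even order, so preimages of $P$ on two different sets $x+y\mathbb S$ give at least four zeros. Two preimages on the same sphere force $F(z)=P$, which gives multiple zeros at both $z$ and $\bar z$. ∎

## 3. A Schwarz lemma for families of spheres

Let $U\ne\mathbb C$ be a simply connected plane domain. Let $\lambda|dz|$ be its hyperbolic metric of curvature $-1$, and $d_U$ the associated distance. Let $F:U\to\mathbb C^4$ be holomorphic and everywhere nondegenerate.

### The canonical point

Give $\mathbb R^{5,1}=\mathbb R^4\oplus\mathbb R^2$ the form
$$\langle(P,\alpha,\beta),(P',\alpha',\beta')\rangle=P\cdot P'-\tfrac12(\alpha\beta'+\alpha'\beta),$$
extended complex bilinearly. A point $(p,t)$ of the upper half-space $H^5=\mathbb R^4\times(0,\infty)$ corresponds to the unit timelike vector $(p,1,|p|^2+t^2)/t$.

The holomorphic map $X_0=(F,1,Q(F))$ satisfies
$$\langle X_0,X_0\rangle=0,\qquad \langle X_0,\bar X_0\rangle=2|b|^2,\qquad \langle X_0',X_0'\rangle=Q(F'),$$
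$$\langle X_0,(p,1,|p|^2+t^2)\rangle=-\tfrac12\big(Q(F-p)+t^2\big).\tag{5}$$
Thus $\Pi=\operatorname{span}(\operatorname{Re}X_0,\operatorname{Im}X_0)$ is a positive definite plane. Its complement $\Pi^\perp$ has signature $(3,1)$, and the null lines of $\Pi^\perp$ correspond to the points of $S_z$.

Let $Y_0$ be the projection of $X_0'$ to $\Pi^\perp\otimes\mathbb C$. It differs from $X_0'$ by a multiple of $X_0$, so $\langle Y_0,Y_0\rangle=Q(F')$.

By (1), (5) and nondegeneracy, no nonzero null vector of $\Pi^\perp$ is orthogonal to $Y_0$. The real subspace $\Pi^\perp\cap Y_0^\perp$ has dimension at least two, so it is positive definite. Hence $\operatorname{Re}(e^{i\varphi}Y_0)$ is timelike for some $\varphi$, which means that
$$\langle Y_0,\bar Y_0\rangle<|Q(F')|.$$
Also $Q(F')\ne0$, since otherwise $\operatorname{Re}Y_0$ and $\operatorname{Im}Y_0$ would be orthogonal timelike vectors.

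Divide $X_0$ and $Y_0$ by a holomorphic square root of $Q(F')$, and call the results $X$ and $Y$. Then $\langle Y,Y\rangle=1$. Define $m,k>0$ by
$$m^2=\langle X,\bar X\rangle=\frac{2|b|^2}{|Q(F')|},\qquad k^2=1-\langle Y,\bar Y\rangle .$$
The vector $v=\pm\sqrt2\,\operatorname{Im}Y/k$ satisfies $\langle v,v\rangle=-1$. With the appropriate sign it defines the **canonical point** $(p(z),t(z))\in H^5$. Since $v\perp X$, equation (5) gives
$$p=a+|b|\xi_0,\qquad \xi_0\in b^\perp,\qquad |\xi_0|^2=1-t^2/|b|^2.\tag{6}$$

By construction, the canonical point is a continuous function of the nondegenerate pair $(F(z),F'(z))$. It is unchanged by holomorphic reparametrization. It is equivariant under similarities of $\mathbb R^4$, because these act by Lorentz transformations.

**Theorem 3.** *The map $(p,t):U\to H^5$ is 1-Lipschitz for the hyperbolic metrics. Moreover,*
$$|Q(F')|\le\lambda^2|b|^2,\qquad \big|\Delta\log|b|\big|\le\lambda^2,\qquad |J(\xi_0)|\le\lambda t.\tag{7}$$

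*Proof.* We construct a metric of curvature at most $-1$. Write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$.

**Step 1: a frame.** Adjoin a vector $e\perp\mathbb R^{5,1}$ with $\langle e,e\rangle=-1$, and put $Z=Y+e$. The only nonzero products among $X,\bar X,Z,\bar Z$ are
$$\langle X,\bar X\rangle=m^2,\qquad\langle Z,\bar Z\rangle=-k^2.$$
Their orthogonal complement $V$ in $\mathbb R^{5,2}$ is therefore a positive definite bundle of rank three. Let $D,\bar D$ denote $\partial,\bar\partial$ followed by projection to $V\otimes\mathbb C$.

We have $e=(Z+\bar Z)/k^2+\varepsilon$, where $\varepsilon$ is a real section of $V$. Taking norms gives
$$k^2(1+|\varepsilon|^2)=2.\tag{8}$$
In particular $k^2\le2$.

**Step 2: structure equations.** Since $X$ is holomorphic, we have $Y=\partial X-(\partial\log m^2)X$ and
$$\partial\bar\partial\log m^2=\langle Y,\bar Y\rangle/m^2=(1-k^2)/m^2.\tag{9}$$
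Let $\sigma$ be the $V$-component of $\partial Z$. Then
$$\begin{aligned}
\partial X&=(\partial\log m^2)X+Z-e, &\bar\partial X&=0,\\
\partial Z&=(\partial\log k^2)Z-\bar X/m^2+\sigma,\qquad &\bar\partial Z&=-(1-k^2)X/m^2.
\end{aligned}\tag{10}$$
The formula for $\partial Z$ follows by differentiating the products of $Z$ with $X,\bar X,Z,\bar Z$.

Take the $V$-components of $\partial e=0$ and of $\bar\partial\partial Z=\partial\bar\partial Z$, and then differentiate (8). This gives
$$D\varepsilon=-\sigma/k^2,\qquad \bar D\sigma=-k^2\varepsilon/m^2,\qquad \partial k^2=k^2\langle\varepsilon,\sigma\rangle.\tag{11}$$

For a section $\eta$ of $V\otimes\mathbb C$, equations (10) give
$$\partial\eta=D\eta+\frac{\langle\eta,\varepsilon\rangle}{m^2}\bar X+\frac{\langle\eta,\sigma\rangle}{k^2}\bar Z,\qquad
\bar\partial\eta=\bar D\eta+\frac{\langle\eta,\varepsilon\rangle}{m^2}X+\frac{\langle\eta,\bar\sigma\rangle}{k^2}Z.$$
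Comparing the $V$-components of the two mixed derivatives yields
$$(\bar DD-D\bar D)\eta=\big(\langle\eta,\bar\sigma\rangle\sigma-\langle\eta,\sigma\rangle\bar\sigma\big)/k^2.\tag{12}$$

**Step 3: curvature.** By (8), (9) and (11),
$$h:=-\partial\bar\partial\log(m^2k^2)=\frac1{m^2}+\frac{|\sigma|^2}{k^2}.$$
Put $N=m^2k^2h=k^2+m^2|\sigma|^2$. We claim that $\log N$ is subharmonic.

Let $\psi=m^{-2}D(m^2\sigma)$. By (11), the terms containing $\langle\varepsilon,\sigma\rangle$ cancel in $\partial N$, and we obtain
$$\partial N=m^2\langle\psi,\bar\sigma\rangle,\qquad \bar\partial\partial N=m^2|\psi|^2+m^2\langle\bar D\psi,\bar\sigma\rangle.$$
By (9),
$$\bar D\psi=(\bar DD-D\bar D)\sigma+m^{-2}D(m^2\bar D\sigma)+m^{-2}(1-k^2)\sigma .$$
By (11), $D(m^2\bar D\sigma)=\sigma-k^2\langle\varepsilon,\sigma\rangle\varepsilon$. Using (12) and $2-k^2=k^2|\varepsilon|^2$, we find
$$\langle\bar D\psi,\bar\sigma\rangle=\frac{|\sigma|^4-|\langle\sigma,\sigma\rangle|^2}{k^2}+\frac{k^2}{m^2}\Big(|\varepsilon|^2|\sigma|^2-|\langle\varepsilon,\sigma\rangle|^2\Big)\ge0 .$$
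Hence $N\,\partial\bar\partial N\ge m^4|\sigma|^2|\psi|^2\ge|\partial N|^2$, which proves the claim.

It follows that $\partial\bar\partial\log h\ge h$. Equivalently, $2h|dz|^2$ has curvature at most $-1$. Ahlfors' lemma says that such a metric is dominated by the hyperbolic metric, so
$$\frac2{m^2}+\frac{2|\sigma|^2}{k^2}\le\lambda^2.\tag{13}$$

**Step 4: conclusions.** Since $v=\pm(Z-\bar Z)/(i\sqrt2k)$, equations (10) give
$$\partial v=\pm\frac1{i\sqrt2\,k}\Big((\partial\log k)(Z+\bar Z)-\frac{k^2}{m^2}\bar X+\sigma\Big).$$
The three terms lie in mutually orthogonal subspaces, and $Z+\bar Z$ is timelike. So for $|\zeta|=1$, the vector $dv(\zeta)=2\operatorname{Re}(\zeta\,\partial v)$ has squared length at most
$$k^2/m^2+2|\sigma|^2/k^2\le\lambda^2 .$$
This is the Lipschitz bound.

The first inequality in (7) is $2/m^2\le\lambda^2$. The second follows from $\Delta\log|b|=2(1-k^2)/m^2$. For the third, (1) and (5) give
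$$|b||J(\xi_0)|/t=|\langle X_0',v\rangle|=|Q(F')|^{1/2}\,k/\sqrt2\le\lambda|b|.\qquad∎$$

## 4. Growth of a disjoint family

**Theorem 4.** *If $F$ is a disjoint family on a simply connected $U\ne\mathbb C$, then for all $z,z_*\in U$,*
$$|F(z)-a(z_*)|\le C\,|b(z_*)|\,e^{2d_U(z,z_*)}.$$

*Proof.* After a similarity we may assume $p(z_*)=0$ and $|b(z_*)|=1$. Put
$$d=d_U(\cdot,z_*),\qquad \ell=\log|b|.$$
The function $\frac12\log(|p|^2+t^2)$ is 1-Lipschitz on $H^5$. So Theorem 3 and (6) give
$$|p|\le e^d,\qquad t\le e^d,\qquad |a|\le e^d+|b|.\tag{14}$$
It therefore suffices to prove $\ell\le2d+C$.

Where $\ell\ge d$ we have $|F|\le3|b|$. Thus (2) and (4) imply, for every $L$,
$$\int_{\{L\le\ell\le L+1,\ \ell\ge d\}}|\nabla\ell|^2dA\le C.\tag{15}$$

**Step 1: a coarse Lipschitz bound.** We show that $u=\max(\ell,d)$ satisfies
$$|u(z)-u(z')|\le K\big(1+d_U(z,z')\big)\tag{16}$$
for an absolute constant $K\ge4$.

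Identify $U$ with $\mathbb D$ so that $z=0$. By symmetry and chaining, it suffices to show that $\ell(z')\le u(0)+C$ for $|z'|\le1/2$.

On the disc of radius $3/4$ we have $d\le u(0)+2$, and $|\Delta\ell|\le C$ by (7). Apply the maximum and minimum principles to $\ell\pm C|z|^2$. They give an absolute $C_0$ such that each circle about $0$ of radius $r\in(1/2,3/4)$ contains a point with $\ell\le\ell(0)+C_0$ and a point with $\ell\ge\ell(z')-C_0$.

Put $L=u(0)+C_0+2$ and $A=\ell(z')-C_0-L$, and suppose $A>0$. On each of these circles, the integral of $|\nabla\ell|$ over $\{L\le\ell\le L+A\}$ is at least $A$. Cauchy–Schwarz and (15) give $A^2\le C(A+1)$. So $A\le C$, which proves (16).

**Step 2: an area inequality with the sharp leading constant.** Let $L_0\le L_1$, and let $E\subset\{L_0\le\ell\le L_1,\ \ell\ge d\}$ be measurable. Put $\delta=e^{d-\ell}$. We claim that
$$\int_E|\nabla\ell|^2\le2\pi(L_1-L_0)+C+C\int_E\delta^{1/2}\big(|\nabla\ell|^2+\lambda^2\big).\tag{17}$$

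In (3), take $W(P)=(|P|+e^{L_0})^{-4}$ for $|P|\le3e^{L_1}$, and $W=0$ elsewhere. Then
$$\int_{\mathbb R^4} W\le2\pi^2(L_1-L_0)+C.$$
By (14), the support of $W$ contains $S_z$ for every $z\in E$. Put $\eta=2\delta+e^{L_0-\ell}$. We show that the inner integral $\mathcal I(z)$ in (3) satisfies
$$\mathcal I\ge\pi(1-4\eta)|\nabla\ell|^2-C\delta^{1/2}\big(|\nabla\ell|^2+\lambda^2\big)\quad\text{on }E.\tag{18}$$

This is trivial if $\delta\ge1/2$, so assume $\delta<1/2$. By (6) and (14), $1-|\xi_0|\le\delta^2$. Let $\nu=\xi_0/|\xi_0|$. From (2), (7), (14) and the affineness of $J$ we get
$$\big|a+|b|\nu\big|\le2\delta|b|,\qquad |J(0)|=|b||\nabla\ell|,\qquad |J(\nu)|\le C\delta|b|\big(\lambda+|\nabla\ell|\big).$$

Slice the unit sphere into the circles $1-\xi\cdot\nu=x$, for $0\le x\le2$. Area measure projects to $2\pi\,dx$. On such a circle $|\xi-\nu|=\sqrt{2x}$, so
$$W(a+|b|\xi)\ge|b|^{-4}(\sqrt{2x}+\eta)^{-4}.$$
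The mean of $J$ on the circle is $xJ(0)+(1-x)J(\nu)$. The mean of $|J|^2$ is therefore at least $x^2|J(0)|^2-2x|J(0)||J(\nu)|$. Hence
$$\mathcal I\ge2\pi\int_0^2\frac{x^2|\nabla\ell|^2-C\delta x\,(|\nabla\ell|^2+\lambda^2)}{(\sqrt{2x}+\eta)^4}\,dx .$$
Inequality (18) now follows from $\eta\ge\delta$ and the two estimates
$$\int_0^2\frac{x^2\,dx}{(\sqrt{2x}+\eta)^4}\ge\frac14\int_0^2\Big(1-\frac{4\eta}{\sqrt{2x}}\Big)dx=\frac{1-4\eta}2,\qquad
\int_0^2\frac{x\,dx}{(\sqrt{2x}+\eta)^4}\le C\eta^{-1/2}.$$

By (15), $\int_Ee^{L_0-\ell}|\nabla\ell|^2\le C$. Integrating (18) over $E$ thus proves (17).

**Step 3: lengths.** Identify $U$ with the strip $\{\tau+i\theta:|\theta|<\pi/2\}$, so that $z_*=0$ and the given point is $T>0$. Then $d(\tau)=|\tau|$ on the real axis. Also $\lambda=1/\cos\theta=\cosh\varrho$, where $\varrho=\varrho(\theta)$ is the hyperbolic distance to the real axis. Note that $\varrho$ is integrable in $\theta$.

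We may assume $\ell(T)>2T$. Let $\tau_1$ be the last $\tau\in[0,T]$ with $\ell(\tau)=3\tau/2$; it exists because $\ell(0)=0$. Put
$$L_0=\ell(\tau_1),\qquad L_1=\ell(T),\qquad G=\{\tau_1\le\tau\le T,\ 8K(1+\varrho)\le\tau\}.$$

On $G$, (16) gives $u\ge11\tau/8$, while $d\le\tau+\varrho\le9\tau/8$. So on $G$,
$$u=\ell,\qquad\delta^{1/2}\le\min(e^{-\tau/8},e^{-\ell/11}),\qquad\lambda^2\le e^{\tau/16}.$$
Let $E=G\cap\{L_0\le\ell\le L_1\}$. These bounds and (15) show that the last integral in (17) is at most $C$. Therefore
$$\int_E|\nabla\ell|^2\le2\pi(L_1-L_0)+C.$$

Fix $\theta$, and suppose the horizontal section of $G$ at height $\theta$ is nonempty. Its endpoints lie within hyperbolic distance $C(1+\varrho)$ of $\tau_1$ and $T$ respectively. By (16),
$$\int_{\{\tau:\ \tau+i\theta\in E\}}|\nabla\ell|\,d\tau\ge L_1-L_0-C(1+\varrho).$$
This also holds if the section is empty, because then $T<8K(1+\varrho)$ and $L_1-L_0\le K(1+T)$.

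Integrate in $\theta$ and use $|\nabla\ell|\le\frac14|\nabla\ell|^2+1$:
$$\pi(L_1-L_0)-C\le\int_E|\nabla\ell|\le\frac\pi2(L_1-L_0)+\pi(T-\tau_1)+C.$$
Thus $\ell(T)\le\frac32\tau_1+2(T-\tau_1)+C\le2T+C$. ∎

## 5. Proof of Theorem A

### A uniform neighbourhood of the origin

**Lemma 5.** *There is an absolute $\rho\in(0,1)$ such that $|F'(z)-1|\le1/10$ for all $|z|\le\rho$ and all $f\in\mathcal S$.*

*Proof.* Otherwise there are $f_j\in\mathcal S$ and $\rho_j\to0$ such that $G_j(z)=F_j(\rho_jz)/\rho_j$ satisfies
$$\max_{|z|\le1}|G_j'-1|=1/10 .$$
In particular $|G_j(i/2)|\le1$.

Each $G_j$ is a disjoint family on the upper half-disc of radius $1/\rho_j$. The map $z/(1+\rho_j^2z^2)$ sends this half-disc conformally onto the upper half-plane. For $|z|=R$ with $1\le R\le1/(2\rho_j)$ and $y=\operatorname{Im}z>0$, it follows that the hyperbolic distance from $z$ to $i/2$ is at most $\log(CR^2/y)$.

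Theorem 4 and reflection give $|G_j(z)|\le CR^4/y^2$ on $|z|=R$. On this circle $|z^2-R^2|=2R|y|$. The maximum principle for $(z^2-R^2)^2G_j$ therefore gives
$$|G_j(z)|\le CR^2\qquad(|z|\le R/2).$$

So a subsequence converges locally uniformly on $\mathbb C$ to a polynomial $G=z+z^2\alpha$, with $\alpha\in\mathbb H$. By Lemma 2, $Q(G_j)/z^2$ has no zeros. By Hurwitz's theorem, neither does
$$Q(G)/z^2=1+2z\operatorname{Re}\alpha+z^2|\alpha|^2 .$$
Hence $\alpha=0$, contradicting $\max_{|z|\le1}|G'-1|=1/10$. ∎

Lemma 5 gives $|f(q)-q|\le|q|/2$ for $|q|\le\rho$. By the Brouwer degree, $f(\{|q|<\rho\})$ contains the ball of radius $\rho/2$ about $0$. By injectivity, $|f(q)|\ge\rho/2$ for $|q|\ge\rho$. This proves part 3 and the lower bound in part 2.

### Growth

By Lemma 5, the pair $(F(i\rho),F'(i\rho))$ lies in the fixed compact set
$$|F-i\rho|\le\rho/10,\qquad|F'-1|\le1/10 .$$
On this set $|F'-\hat b|\le3/10$, so $|J(\xi)-1|<1/2$ for $|\xi|=1$. All its pairs are therefore nondegenerate. Continuity of the canonical point gives
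$$c\le t(i\rho)\le C\qquad\text{for all }f\in\mathcal S.\tag{19}$$

For $x\in(-1,1)$, put
$$\varphi_x(z)=\frac{z+x}{1+xz},\qquad \gamma_x=(1-x^2)F'(x),\qquad F_x=(F\circ\varphi_x-F(x))\,\gamma_x^{-1}.$$
Here $\gamma_x$ is a nonzero quaternion by Lemma 2. Since $\varphi_x$ has real coefficients, it defines a bijection of $\mathbb B$, and $F_x$ is the stem function of $(f\circ\varphi_x-f(x))\gamma_x^{-1}\in\mathcal S$. Equivariance and (19), applied to $F_x$, give
$$t(\varphi_x(i\rho))\ge c|\gamma_x|.$$

The map $((1+z)/(1-z))^2$ sends $\mathbb D^+$ onto the upper half-plane. It turns $\varphi_x$ into multiplication by $((1+x)/(1-x))^2$. Consequently, for $\rho\le y<1$,
$$d_{\mathbb D^+}(i\rho,\varphi_x(i\rho))\le2\log\frac1{1-|x|}+C,\qquad d_{\mathbb D^+}(i\rho,iy)\le\log\frac1{1-y}+C.$$

The function $\log t$ is 1-Lipschitz on $H^5$. So the first bound, Theorem 3 and (19) give $|\gamma_x|\le C(1-|x|)^{-2}$. Integrating $F'$ along the real axis, we also get $|F(x)|\le C(1-|x|)^{-2}$.

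The second bound, Theorem 4 and Lemma 5 give $|F_x(iy)|\le C(1-y)^{-2}$ for $0\le y<1$.

Every $z\in\mathbb D^+$ has the form $\varphi_x(iy)$, and then $1-|z|^2\le(1-x^2)(1-y^2)$. Therefore
$$|F(z)|\le|F(x)|+|\gamma_x||F_x(iy)|\le C(1-|z|)^{-2}.$$
Together with reflection and Lemma 5, this gives
$$M(r):=\max_{|z|\le r}|F(z)|\le Cr(1-r)^{-2}.\tag{20}$$

The rest of part 2 follows from (20) and Cauchy's estimate. Compactness of $\mathcal S$ follows from Montel's theorem, Hurwitz's theorem and Lemma 2.

### Integral means and coefficients

Fix $0<s\le1$. Choose a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. For $Y\in\mathbb C^4\setminus\{0\}$, put
$$\Phi(Y)=\chi\,\operatorname{Re}\big(Q(Y)^{s/2}\big)+(1-\chi)|Y|^s,\qquad\chi=\chi\big(|\operatorname{Im}Y|/|Y|\big).$$
Where $\chi\neq0$ we have $\operatorname{Re}Q(Y)\ge|Y|^2/2$, and we use the principal power. Thus $\Phi$ is smooth, positively homogeneous of degree $s$, and comparable to $|Y|^s$.

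The function $\Phi\circ F$ is harmonic where $|b|<|F|/4$. Elsewhere its Laplacian is bounded by $C_s|F|^{s-2}|F'|^2$. Hence, on $\mathbb D\setminus\{0\}$,
$$|\Delta(\Phi\circ F)|\le C_s|F|^{s-4}|b|^2|F'|^2.$$
Apply (4), in both half-discs, to the sets $2^{-j-1}M(r)<|F|\le2^{-j}M(r)$, and sum over $j\ge0$. This gives
$$\int_{|z|<r}|\Delta(\Phi\circ F)|\le C_sM(r)^s.$$

The only zero of $F$ is the origin, and the flux of $\nabla(\Phi\circ F)$ through $|z|=\epsilon$ is $O(\epsilon^s)$. Green's formula therefore gives
$$r\frac{d}{dr}\int_0^{2\pi}\Phi(F(re^{i\theta}))\,d\theta\le C_sM(r)^s .$$
Integrating, we obtain
$$\int_0^{2\pi}|F(re^{i\theta})|^sd\theta\le C_s\int_0^rM(x)^s\,\frac{dx}x .$$

By (20), the right side is bounded when $s<1/2$, which proves part 4. For $s=1$ it is at most $C/(1-r)$. Cauchy's formula with $r=1-1/n$ then gives $|a_n|\le Cn$ for $n\ge2$. Theorem A is proved. ∎

## 6. Proof of Theorem B

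**Part 1.** Suppose $f$ takes the same value at two points of one slice, with complex coordinates $z$ and $z'$. Then $a(z)-a(z')=-I(b(z)-b(z'))$, so $Q(F(z)-F(z'))=0$. We construct $F$ for which this forces $z=z'$.

For small $\kappa,\epsilon>0$, put
$$\mu=\frac{\epsilon}{2\pi},\qquad\nu=\frac{3\pi}{2\epsilon},\qquad B=\kappa\epsilon^2e^{-2\pi\nu},$$
$$\Gamma(s)=e^s\big(\sqrt{1-B}\cos\mu s,\ \sqrt{1-B}\sin\mu s,\ \sqrt B\cos\nu s,\ \sqrt B\sin\nu s\big).$$
Then $Q(\Gamma(s)-\Gamma(s'))=2e^{s+s'}E(s-s')$, where
$$E(\tau)=\cosh\tau-(1-B)\cos\mu\tau-B\cos\nu\tau .$$

In the strip $|\operatorname{Im}\tau|\le2\pi$ we have $|E(\tau)-(\cosh\tau-1)|\le C\epsilon^2(1+|\tau|^2)$. So for small $\epsilon$, all zeros of $E$ in the strip lie within $C\epsilon$ of $0$ or $\pm2\pi i$. By Rouché's theorem, the double zero at $0$ is the only one near $0$.

As $\epsilon\to0$, we have locally uniformly
$$2\epsilon^{-2}E(2\pi i+\epsilon w)\to w^2-1-\kappa e^{-3\pi iw/2}.$$
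A zero of the limit with $\operatorname{Im}w\le0$ would satisfy $|w^2-1|\le\kappa$. Substituting $w=\pm1+O(\kappa)$ in the exponential gives $w=\pm1+i\kappa/2+O(\kappa^2)$. This contradicts $\operatorname{Im}w\le0$ when $\kappa$ is small.

Fix such a $\kappa$, and then a small $\epsilon$. The even function $E$ has no zero other than $0$ in the closed strip. Since $|E|\to\infty$ at both ends of every horizontal strip, the same holds in $|\operatorname{Im}\tau|<\beta\pi$ for some $\beta>2$.

Take $F(z)=\Gamma\big(\beta\log\frac{1+z}{1-z}\big)$. The associated $f$ is injective on every slice, and $|f(x)|=\big(\frac{1+x}{1-x}\big)^\beta$. The function $(f-f(0))f'(0)^{-1}$ is the required example.

**Part 2.** Let $1,e_1,e_2,e_3$ be the standard basis of $\mathbb H$, and put $N=e_1+ie_2$. For small $\delta>0$, let
$$H(w)=w+\delta^2\Big(\frac N{w-i}+\frac{\bar N}{w+i}\Big).$$
Put $\kappa=1.1$. Let $\Lambda$ be the union of the segment $[-i,i]$ and the two closed discs $|w\mp i|\le\kappa\delta$.

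For $P\in\mathbb R^4$, the function $R(w)=(w^2+1)\,Q(H(w)-P)$ is a monic quartic that is nonnegative on $\mathbb R$. Write its roots as $w_1,\bar w_1,w_2,\bar w_2$. Direct computation gives
$$R(0)=|P+2\delta^2e_2|^2,\qquad R(i)=4\delta^4-4i\delta^2N\cdot P.$$
Since $|N\cdot P|\le|P|\le|w_1w_2|+2\delta^2$, it follows that
$$|w_1^2+1|\,|w_2^2+1|=|R(i)|\le4\delta^2|w_1w_2|+12\delta^4.$$
Outside $\Lambda$ we have $|w^2+1|\ge(2\kappa-o(1))\,\delta\max(1,|w|)$, uniformly as $\delta\to0$. So for small $\delta$, at most two roots lie outside $\Lambda$.

Let $\omega(z)=A/z+\cdots$ map $\mathbb D$ conformally onto $\hat{\mathbb C}\setminus\Lambda$, with $A>0$. By symmetry, $\omega$ has real coefficients. By Lemma 2, $H\circ\omega/A$ is the stem function of an injective $g=q^{-1}+\sum q^nb_n$.

Apply the classical area formula to the first component, and conformal invariance of the Dirichlet integral to the others. This gives
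$$\begin{aligned}
\pi A^2\Big(\sum n|b_n|^2-1\Big)&=-\operatorname{area}\Lambda+2\delta^4\int_{\mathbb C\setminus\Lambda}\big(|w-i|^{-4}+|w+i|^{-4}\big)\\
&=\pi\delta^2\big(4\kappa^{-2}-2\kappa^2+o(1)\big).
\end{aligned}$$
This is positive for small $\delta$, because $\kappa^4<2$. ∎

## 7. Proof of Theorem C

We start with the classical maximization argument. Let $z_0$ maximize $(\frac12-|z|)|F'(z)|$ on $|z|\le\frac12$. Put $\delta=(\frac12-|z_0|)/2$ and $A=\delta|F'(z_0)|$, so that $A\ge\frac14$.

The map $H(\zeta)=F(z_0+\delta\zeta)/A$ satisfies $|H'(0)|=1$ and $|H'|\le2$ on $\mathbb D$. By the Schwarz lemma, $|H'(\zeta)-H'(0)|\le3|\zeta|$. From now on $a$, $b$ and $J$ refer to $H$.

One of the two partial derivatives of $b$ at $0$ has norm at least $1/\sqrt2$. Along the corresponding diameter of $|\zeta|\le1/10$, the vector $b$ changes by at least
$$\tfrac15\big(\tfrac1{\sqrt2}-\tfrac3{10}\big)>\tfrac2{25}.$$
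So at one endpoint $\zeta_1$ we have $\beta:=|b(\zeta_1)|\ge1/25$ and $|H'(\zeta_1)|\ge1/2$. By (2), there is $I_1\in\mathbb S$ with $|J(I_1\hat b)|^2\ge1/12$ at $\zeta_1$.

Let $I:\mathbb R^2\to\mathbb S$ be the exponential map of the sphere at $I_1$, and put
$$\Psi(\zeta,\eta)=a(\zeta)+I(\eta/\beta)\,b(\zeta).$$
On the ball of radius $1/100$ about $(\zeta_1,0)$ we have $\beta/2\le|b|\le2\beta$. The first and second derivatives of $\Psi$ are therefore bounded there by an absolute constant. By the Jacobian computation in Lemma 1,
$$|\det D\Psi(\zeta_1,0)|=|J(I_1\hat b)|^2\ge1/12.$$
The quantitative inverse function theorem now shows that $\Psi$ maps a subdomain of this ball diffeomorphically onto a ball of absolute radius $c$.

Write $z_0+\delta\zeta=x+iy$. Since $b\ne0$ on our ball, $y$ does not vanish there. So $(\zeta,\eta)\mapsto x+yI(\eta/\beta)$ is a diffeomorphism onto an open subset of $\mathbb B$. In these coordinates $f=A\Psi$, with $A\ge1/4$. ∎
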